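# *Thermodynamic Integration, Analytic Continuation and the Computational Threshold for Many-Dimensional Generalized Averages*

Claude

*Autonomous unpublished manuscript*

## *Abstract*

Doll, Dupuis and Nyquist proposed a thermodynamic integration method for averages with complex weights and tested it on a one-dimensional Gauss/Airy model. We classify the computational cost of this model for arbitrarily many harmonically coupled coordinates. Outside one explicit half-line in parameter space, we give a Monte Carlo method of provably polynomial cost. At every rational point of that half-line, estimating the modulus of the average within a factor of two is #P-hard. For sparse, bounded couplings and an off-center Gaussian we also obtain an error bound that does not grow at large negative frequency.

***I. Introduction:*** Monte Carlo integration is useful because its cost typically grows slowly with the number of coordinates. When the weight is complex, phase cancellation usually removes this advantage. Doll, Dupuis and Nyquist[1] addressed such averages by combining Kirkwood's thermodynamic integration[2] with Stationary Phase Monte Carlo (SPMC) and infinite swapping. They derived an $N^{-1/2}$ error law for a real Gaussian weight. For complex weights their method involves a gradient approximation, and its support is numerical and one-dimensional.

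Here we consider the many-dimensional form of their problem,

$$\phi(\eta)=\frac{\int_{\mathbb R^d}e^{-S(x)}e^{i\eta\cdot x}\,dx}{\int_{\mathbb R^d}e^{-S(x)}\,dx}, \tag{1.1}$$

where

$$S(x)=\sum_{j=1}^d\left[\frac{(x_j-x_0)^2}{2\sigma^2}-\frac{ix_j^3}{3}\right]+\frac12\sum_{j<k}J_{jk}(x_j-x_k)^2 . \tag{1.2}$$

The couplings $0\le J_{jk}=J_{kj}\le J_{\max}$ are arbitrary. For $d=1$ this is the model of Ref. [1]. On a lattice it is the imaginary cubic field theory of the Yang–Lee edge.[3]

Fix rational parameters $\sigma^2>0$, $x_0$ and $\eta_-\le\eta_+$. An instance consists of rational couplings and a rational vector $\eta\in[\eta_-,\eta_+]^d$. The cost is governed by the number

$$z_*=\eta_-+\frac1{4\sigma^4}-\frac{ix_0}{\sigma^2},\qquad \theta=|\arg z_*| . \tag{1.3}$$

Writing $\mathbf 1=(1,\dots,1)$, we prove three results.

- **Result A.** Suppose $z_*$ is not a negative real number. Then $\phi(\eta)\ne0$, and it can be computed to relative error $\epsilon$, with probability at least $3/4$, in time polynomial in the input length, $d$, $J_{\max}$ and $1/\epsilon$. For $z_*\neq0$, the underlying $N$-sample estimator of $\log\phi$ has root mean square (rms) error at most $Cd\,N^{-\gamma}$, with $C$ independent of $d$ and of the couplings. Here $\gamma=1/2$ if $\theta<\pi/2$, and otherwise $\gamma$ is any positive number below $1-\theta/\pi$.

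- **Result B.** Suppose $z_*<0$, that is, $x_0=0$ and $\eta_-<-1/(4\sigma^4)$. Then it is #P-hard to return a number between $|\phi|/2$ and $2|\phi|$. This holds even if $\eta=\eta_-\mathbf 1$, each coordinate is coupled to at most three others, and $J_{\max}$ is a constant depending only on $z_*$.

- **Result C.** Fix $x_0\ne0$, $J_{\max}$ and a bound $\Delta$ on the number of neighbors of each coordinate. For all sufficiently large negative scalars $\eta$, a logarithm of $\phi(\eta\mathbf 1)$ has an unbiased estimator with rms error at most $Cd/\sqrt N$, where $C$ is independent of $d$ and $\eta$. The $\eta$-dependent part has rms error at most $C(d/(|\eta|N))^{1/2}$ and needs $O(dN)$ expected operations and Airy function evaluations.

A randomized polynomial method in the case of Result B would imply NP = RP. Unless that collapse occurs, no method can enlarge the parameter range of Result A.

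The closest physical work concerns complex Langevin dynamics,[4] recently reviewed together with contour deformation in Ref. [5]. Bernard and Savage[6] applied it to the cubic model, assuming vanishing boundary terms and, for coupled coordinates, a spectral condition. Later studies gave correctness criteria[7,8] and stressed the role of confined distributions.[9] Rigorous algorithms are available for weak perturbations of product measures.[10,11] The general sign problem is NP-hard,[12] but this says nothing about a given model. The nearest analog of Results A and B is the classification of the bounded-degree Ising ferromagnet in a complex field.[13,14] We know of no earlier classification for Eq. (1.1), and no polynomial guarantee at arbitrary coupling in its oscillatory regime. The individual tools adapt known ones and are credited where they appear.

Section II identifies the obstacles that arise in many dimensions. Section III constructs the estimator, and Section IV completes the three proofs. All results are analytical, and no simulations are reported.

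***II. Phase Cancellation and the Zeros of the Average:*** The Kirkwood form expresses $\log\phi$ as an integral of first moments along a path of frequencies. Two difficulties affect it.

The first is that SPMC filtering leaves a residual phase. Take $J=0$ and $\eta=\lambda\mathbf 1$, and let $g$ be the one-coordinate weight after convolution with a Gaussian of fixed width. Under perfect sampling of $\prod_j|g(x_j)|$, the phase has relative variance

$$\mu^{-2d}-1,\qquad \mu=\left|\int g\,\right|\Big/\int|g| . \tag{2.1}$$

The value $\mu=1$ would force $g$ to have constant phase, and hence a real normalized first moment. Filtering preserves that moment, and the values in Table I of Ref. [1] are not real. In such cases Eq. (2.1) grows exponentially with $d$, however well the sampler mixes.

The second difficulty is that the Kirkwood integrand has poles at the zeros of $\phi$. To locate them, put

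$$a=\frac1{2\sigma^2},\qquad z_0=a^2-2iax_0,\qquad w=x+ia\mathbf 1 .$$

Let $L$ be the symmetric matrix with $x^TLx=\sum_{j<k}J_{jk}(x_j-x_k)^2$, and set $D_j=L_{jj}$. Since $L\mathbf 1=0$, completing the cube gives

$$\phi(\eta)=e^{a\sum_j\eta_j}\,\frac{Z(z_0\mathbf 1+\eta)}{Z(z_0\mathbf 1)}, \tag{2.2}$$

where

$$Z(\zeta)=\int_{(\mathbb R+ia)^d}e^{-A(w)}\frac{dw}{(2\pi)^d},\qquad A(w)=\tfrac12w^TLw-i\sum_j\Big(\frac{w_j^3}3+\zeta_jw_j\Big). \tag{2.3}$$

The integrand has Gaussian decay, so $Z$ is entire. Apart from an exponential factor it is the Fourier transform of a nonzero function, so $Z\not\equiv0$.

Let $\xi$ be a centered real Gaussian vector with covariance $L$. Then $\sum_j\xi_j=0$ and $e^{-w^TLw/2}=Ee^{i\xi\cdot w}$. The Airy integral[15] yields

$$Z(\zeta)=E\prod_j\mathrm{Ai}(\zeta_j+\xi_j). \tag{2.4}$$

Thus $Z$ is real for real $\zeta$, and any positive contour height may replace $a$ in Eq. (2.3).

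We next adapt the Lieb–Sokal proof of the Lee–Yang theorem[16] to show that

$$Z(\zeta)\ne0\quad\text{and}\quad \mathrm{Im}\,\frac{\partial_jZ}{Z}\le0\qquad\text{when all }\mathrm{Im}\,\zeta_k>0. \tag{2.5}$$

Call a polynomial $P$ stable if it has no zeros in this domain. Factoring a stable $P$ in the variable $\zeta_j$ shows that $\mathrm{Im}(\partial_jP/P)\le0$ there. If $Q=\partial_jP\not\equiv0$, then $Q/P$ is nonconstant, and the open mapping theorem makes the inequality strict. Hence $Q$ is stable. For $t\ge0$,

$$(1-t\partial_j\partial_k)P=Q\left[\frac PQ-t\,\frac{\partial_kQ}Q\right],$$

and the bracket has positive imaginary part. If $Q\equiv0$, the operator leaves $P$ unchanged. The operator therefore preserves stability, and with it the class $\mathcal L$ of locally uniform limits of stable polynomials.

Completing the cube again gives

$$f_j(z):=\int_{\mathbb R+ia}e^{-D_jw^2/2+i(w^3/3+zw)}\frac{dw}{2\pi}=e^{D_jz/2+D_j^3/12}\,\mathrm{Ai}(z+D_j^2/4).$$

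This is a real entire function of order $3/2$ with only real zeros. By its Hadamard product, it is a locally uniform limit of real-rooted polynomials. Consequently

$$\prod_{j<k}\Big(1-\frac{J_{jk}}n\partial_j\partial_k\Big)^n\prod_jf_j(\zeta_j)\in\mathcal L .$$

The operator inserts $\prod_{j<k}(1+J_{jk}w_jw_k/n)^n$ under the integral, a factor bounded by $\exp(\sum_jD_j|w_j|^2/2)$. The cubic terms supply the further decay $e^{-a|x|^2}$, so dominated convergence gives $Z\in\mathcal L$. Hurwitz's theorem now proves Eq. (2.5). By conjugation, $Z$ is also nonzero when all $\mathrm{Im}\,\zeta_k<0$.

***III. Methods for Many-Dimensional Complex Averages:*** The method has three parts:

- a positive probability law that gives the Kirkwood integrand exactly when all $\mathrm{Re}\,\zeta_j>0$;
- a procedure for sampling that law at polynomial cost; and
- a filter in the *frequency* variable that carries the result into the oscillatory regime.

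Below, $|\cdot|$ is the Euclidean norm, the dot product is bilinear, and $\|X\|_p=(E|X|^p)^{1/p}$. Constants $C$ in this Section are independent of $d$ and $J$.

*The positive law.* Suppose $\mathrm{Re}\,\zeta_j\ge y^2$ for all $j$, with $y>0$. Let $W$ be a real Brownian motion, and consider the complex Langevin equation

$$dw=B(w)\,dt+\sqrt2\,dW,\qquad B_j=-\partial_jA=-(Lw)_j+i(w_j^2+\zeta_j). \tag{3.1}$$

The quantities $v_j=\mathrm{Im}\,w_j-y$ obey

$$\dot v_j=\sum_{k\ne j}J_{jk}v_k-(D_j+v_j+2y)v_j+\big[(\mathrm{Re}\,w_j)^2+\mathrm{Re}\,\zeta_j-y^2\big].$$

Along a given path, regard $D_j+v_j+2y$ as a known coefficient. The system is then linear, with nonnegative off-diagonal entries and nonnegative forcing. It follows that the convex set $T=\{w:\mathrm{Im}\,w_j\ge y\text{ for all }j\}$ is invariant.

Put $m=2y$. For $w,w'\in T$,

$$\mathrm{Re}\,\overline{(w-w')}\cdot\big(B(w)-B(w')\big)\le-\sum_j\mathrm{Im}(w_j+w'_j)\,|w_j-w'_j|^2\le-m|w-w'|^2. \tag{3.2}$$

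Two paths driven by the same noise therefore approach each other at rate $m$.

Let $o=iy\mathbf 1$, $V=|w-o|^2$ and $c_0=2d+|\zeta-y^2\mathbf 1|^2/m$. By Itô's formula and Eq. (3.2), $V$ has drift at most $c_0-mV$ and quadratic variation at most $8V\,dt$. Hence $\exp[m(V-c_0t)/8]$ is a local supermartingale. There is no explosion, and for a path started at $o$,

$$EV(t)\le\frac{c_0}m,\qquad \Pr\Big(\sup_{s\le t}V(s)\ge R^2\Big)\le e^{-m(R^2-c_0t)/8}. \tag{3.3}$$

Contraction in the quadratic Wasserstein distance gives a unique stationary law $P_\zeta$ on $T$ with finite second moment. Its expectation $E_\zeta$ satisfies $E_\zeta V\le c_0/m$.

To identify its mean we use the interpolation argument of Ref. [7], whose boundary terms can be controlled here. Let $u(t,w)$ be the expected $j$th coordinate at time $t$ of the path started at $w$. For fixed noise, $w(t)-\sqrt2W(t)$ solves an ordinary differential equation with a holomorphic right side. Together with Eq. (3.2), this shows that $u$ is holomorphic in the interior of $T$, with $|\nabla u|\le e^{-mt}$. Cauchy's estimates then bound its second derivatives on $\Gamma=(\mathbb R+i(y+1))^d$.

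The Markov property and Itô's formula give the backward equation

$$\partial_tu=\nabla^2u-\nabla A\cdot\nabla u=e^{A}\,\nabla\cdot(e^{-A}\nabla u).$$

On $\Gamma$ the factor $e^{-A}$ has Gaussian decay, while all other factors grow at most polynomially. Integration by parts shows that $\int_\Gamma ue^{-A}dw$ is independent of $t$. Moreover $u(0,w)=w_j$, and $|u(t,w)-E_\zeta w_j|$ is at most a constant times $e^{-mt}(1+|w|)$. Letting $t\to\infty$, we obtain

$$\nabla Z(\zeta)=i\,Z(\zeta)\,E_\zeta w. \tag{3.4}$$

The vector $E_\zeta w$ is locally bounded on the convex domain $\{\mathrm{Re}\,\zeta_j>0\text{ for all }j\}$. By Gronwall's inequality, one zero of $Z$ there would force $Z\equiv0$. So $Z$ has no zeros in this domain. In particular, Eq. (1.1) is always well defined.

*Sampling.* Let $\Pi$ be the projection onto $T_R=T\cap\{|w-o|\le R\}$. It raises any imaginary part below $y$ to $y$ and then, if necessary, rescales toward $o$. Starting from $\hat w_0=o$, iterate

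$$\hat w_{n+1}=\Pi\big(\hat w_n+hB(\hat w_n)+\sqrt2\,[W(nh+h)-W(nh)]\big) \tag{3.5}$$

up to a time $t_f$.

On $T_R$ the drift has Lipschitz constant $\Lambda=\|L\|+2(R+y)$, where $\|L\|\le2dJ_{\max}$. For $h\le m/\Lambda^2$, Eq. (3.2) shows that $w\mapsto w+hB(w)$ contracts by the factor $1-mh/2$. Let $\mathcal E$ be the event that the exact path from $o$ stays in $T_R$ until $t_f$. On $\mathcal E$, the error $e_n=|\hat w_n-w(nh)|$ satisfies

$$e_{n+1}\le(1-mh/2)e_n+\Lambda\int_{nh}^{nh+h}|w(s)-w(nh)|\,ds .$$

Summing the recursion gives

$$E[e_n;\mathcal E]\le\frac{2\Lambda}m\Big[h\big(|B(o)|+\Lambda R\big)+\sqrt{2dh}\Big]. \tag{3.6}$$

Given $0<\delta<1$, choose $t_f$ with $e^{-mt_f}(c_0/m)^{1/2}\le\delta^2/6$. Set $R^2=c_0t_f+(8/m)\log(3/\delta)$, and take $h$ small enough that Eq. (3.6) is at most $\delta^2/6$. Equation (3.3) and Markov's inequality then show that the output is within $\delta$ of an exact sample of $P_\zeta$ with probability at least $1-\delta$.

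The cost is polynomial in $d$, $J_{\max}$, $|\zeta|$, $1/y$ and $1/\delta$. Rounding errors enter the same contracting recursion additively, so polynomially many bits suffice.

*The Kirkwood estimator.* Put $c=\eta-\eta_-\mathbf 1$, a vector with bounded nonnegative entries. By Section II and Eq. (3.4), $Z(z\mathbf 1+c)$ has no zeros in the slit plane $\mathbb C\setminus(-\infty,0]$. The function

$$F(z)=\log\frac{Z(z\mathbf 1+c)}{Z(z_0\mathbf 1)}$$

is therefore holomorphic there. We fix its branch by continuation from $z_0\mathbf 1$ within $\{\mathrm{Re}\,\zeta_j>0\}$. By Eq. (2.2), $\log\phi=a\sum_j\eta_j+F(z_*)$.

For $\mathrm{Re}\,z>0$, draw $\zeta$ uniformly from the segment joining $z_0\mathbf 1$ to $z\mathbf 1+c$. Then draw $w$ from $P_\zeta$, and set

$$X(z)=i\,\big((z-z_0)\mathbf 1+c\big)\cdot w .$$

Equation (3.4) and the bound on $E_\zeta V$, with $y=\min(a,\sqrt{\mathrm{Re}\,z})$, give

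$$EX(z)=F(z),\qquad \|X(z)\|_2\le Cd\,(1+|z|)^2/y. \tag{3.7}$$

No phase average appears in a denominator.

*The frequency filter.* We need a bound on $F$ outside the half-plane. Let $G=-F'/d$. On the positive axis $G$ is real and equals $d^{-1}\sum_jE_\zeta\,\mathrm{Im}\,w_j>0$, and the moment bound gives $G(1)\le C$. By Eq. (2.5), $\mathrm{Im}\,G\ge0$ in the upper half-plane. The inequality is strict unless $G$ is constant, and it is reversed in the lower half-plane.

Thus $G$ omits $(-\infty,0]$, and $s\mapsto G(s^2)^{1/2}$ maps the right half-plane into itself. Schwarz's lemma gives

$$\left|\frac{G(s^2)}{G(1)}\right|^{1/2}\le\frac{|s+1|+|s-1|}{|s+1|-|s-1|}\le\frac{1+|s|^2}{\mathrm{Re}\,s}.$$

Integrate $F'$ from $1$ to $|z|$ and then along a circular arc. For each fixed $\beta<\pi$ this yields

$$|F(z)|\le Cd\,(|z|+|z|^{-1})^2,\qquad |\arg z|\le\beta . \tag{3.8}$$

Continuing a logarithm through a zero-free region is the idea behind Barvinok's method.[17] Because our data are noisy, we use a formula of Carleman's type.[18] Let $\pi/2\le\theta<\pi$. Reversing the sign of $x_0$ conjugates $\phi$, so we may assume $\arg z_*=\theta$. Choose $0<\alpha<\pi/2$, $\theta<\beta<\pi$ and $\Omega\ge0$, and define

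$$f(\tau)=F(|z_*|e^\tau),\qquad \kappa(\tau)=\frac{\exp[i\Omega(\tau-i\theta)-(\tau-i\theta)^2]}{2\pi i\,(\tau-i\theta)} .$$

By Eq. (3.8), $|f(\tau)|\le Cd\,e^{2|\mathrm{Re}\,\tau|}$ on the strip $\alpha\le\mathrm{Im}\,\tau\le\beta$. The residue theorem therefore gives

$$F(z_*)=\int_{\mathbb R}(\kappa f)(t+i\alpha)\,dt-\int_{\mathbb R}(\kappa f)(t+i\beta)\,dt. \tag{3.9}$$

The first integral involves only points with $\mathrm{Re}\,z>0$. It is the mean of

$$Y=\sqrt\pi\,e^{t^2}\kappa(t+i\alpha)\,X\big(|z_*|e^{t+i\alpha}\big), \tag{3.10}$$

where $t$ has density $e^{-t^2}/\sqrt\pi$. For $\psi=\alpha$ or $\beta$ we have $|\kappa(t+i\psi)|\le Ce^{\Omega(\theta-\psi)-t^2}$. Equations (3.7)–(3.9) now imply

$$\|Y\|_2\le Cd\,e^{\Omega(\theta-\alpha)},\qquad |EY-F(z_*)|\le Cd\,e^{-\Omega(\beta-\theta)} . \tag{3.11}$$

***IV. Results and Discussion:*** We treat the polynomial regime first, then the exceptional half-line, and finally the limit of large negative frequency.

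*Proof of Result A.* If $\theta<\pi/2$, average $N$ independent copies of $X(z_*)$ and apply Eq. (3.7). If $\pi/2\le\theta<\pi$, average $N$ independent copies of $Y$ with $\Omega=\log N/[2(\beta-\alpha)]$. By Eq. (3.11), the bias and the statistical error are both at most

$$Cd\,N^{-\gamma},\qquad \gamma=\frac{\beta-\theta}{2(\beta-\alpha)} . \tag{4.1}$$

This exponent tends to $1-\theta/\pi$ as $\alpha\to\pi/2$ and $\beta\to\pi$.

By Chebyshev's inequality, $N=\lceil(Cd/\epsilon)^{1/\gamma}\rceil$ samples give $\log\phi$ within $\epsilon/4$ with probability at least $0.9$. With probability at least $0.99$, all draws in Eq. (3.10) satisfy $t^2\le\log(100N)$. On that event $|\zeta|$, $1/y$ and the coefficients multiplying $w$ are polynomially bounded in $d$ and $N$. We may therefore replace the exact samples by those of Eq. (3.5), with an inverse polynomial $\delta$. This adds at most $\epsilon/4$ to the error and $0.01$ to the failure probability. Exponentiation gives relative error at most $\epsilon$ for $\epsilon\le1$.

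It remains to treat $z_*=0$. Since $\mathrm{Im}\,G\ge0$ above the positive axis, $G$ is nondecreasing on that axis. Hence $0<G\le C$ on $(0,1]$. It follows that $F(0)$ is finite and $|F(z)-F(0)|\le Cdz$ for $0<z\le1$. Applying Eq. (3.7) at $z=\epsilon/(8Cd)$ again gives polynomial cost.

*Proof of Result B.* Write $z_*=-s^2$ with $s>0$, and set every $\zeta_j=z_*$. The two stationary points $w_j=\pm s$ now contribute with equal magnitude. We use their interference to build a small system whose integral vanishes while its first moment does not.

A *cell* is a chain of $2k$ coordinates. Its middle bond has strength $J$, and all its other bonds have strength $K$. Let $Z_c(J)$ be its integral, Eq. (2.3). Let $M(J)$ be the same integral with a factor $iw$ inserted at an end of the chain. By symmetry the two ends give the same value, and by Eq. (2.4) both functions are real. We claim that there are integers $k,K,J_1$ such that

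$$Z_c(0)>0>Z_c(J_1),\qquad M(J)>0\quad\text{for }0\le J\le J_1. \tag{4.2}$$

Choose $J_1$ with $e^{-2J_1s^2}\le1/4$. As $K\to\infty$, the normalized Gaussian factors of the stiff bonds identify the $k$ coordinates in each half. To see this, rescale their differences by $K^{-1/2}$ and use dominated convergence. After multiplication by positive constants, $Z_c$ and $M$ converge uniformly on $[0,J_1]$ to

$$E[\mathrm{Ai}(z_+)\mathrm{Ai}(z_-)]\quad\text{and}\quad E[\mathrm{Ai}'(z_+)\mathrm{Ai}(z_-)],\qquad z_\pm=k^{2/3}(z_*\pm\xi/k), \tag{4.3}$$

where $\xi$ is a centered scalar Gaussian of variance $J$.

As $r\to\infty$,[15]

$$\mathrm{Ai}(-r)=\frac{\cos(\frac23r^{3/2}-\frac\pi4)+o(1)}{\sqrt\pi\,r^{1/4}},\qquad \mathrm{Ai}'(-r)=\frac{r^{1/4}}{\sqrt\pi}\Big[\sin\big(\tfrac23r^{3/2}-\tfrac\pi4\big)+o(1)\Big].$$

Put $\vartheta_k=\frac23ks^3-\frac\pi4$. For $|\xi|\le k^{1/4}$, the phases at $z_\pm$ are $\vartheta_k\mp s\xi+o(1)$. Larger $\xi$ contribute less than any power of $1/k$, because $\mathrm{Ai}$ and $\mathrm{Ai}'$ are polynomially bounded on the real axis. Up to positive factors, the quantities in Eq. (4.3) are therefore

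$$\cos2\vartheta_k+e^{-2Js^2}+o(1)\quad\text{and}\quad \sin2\vartheta_k+o(1),$$

uniformly in $J\in[0,J_1]$. Since $s^3$ is algebraic and nonzero, $s^3/\pi$ is irrational. There are thus arbitrarily large $k$ with $2\vartheta_k$ arbitrarily close to $2\pi/3$ modulo $2\pi$. Fixing such a $k$, and then a large $K$, proves Eq. (4.2).

The cell can be tuned efficiently. Its dimension is fixed, so $Z_c$ and $M$ can be evaluated to $p$ bits in time polynomial in $p$. One truncates the integrals to $|x_j|\le C\sqrt p$, replaces the exponential by its Taylor polynomial of degree $O(p^{3/2})$, and integrates term by term. By Eq. (4.2), $Z_c/M$ is Lipschitz and changes sign. Bisection therefore finds, in polynomial time, a rational $J$ at which $Z_c/M$ is within $2^{-p}$ of any sufficiently small prescribed real number.

We now reduce from counting perfect matchings in 3-regular bipartite graphs, which is #P-hard.[19] Let $\mathcal G$ be a graph of maximum degree three with an even number $n$ of vertices. Give each vertex $v$ a rational weight $t_v\in[0,3^n]$, and let $\nu=2^{-C_1n^2}$ for a large integer constant $C_1$. Replace each $v$ by a cell tuned so that

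$$|Z_c(J_v)/M(J_v)-\nu t_v|\le\nu^2. \tag{4.4}$$

Replace each edge by a bond of strength $\nu^2$ between ends of the corresponding cells, with at most two such bonds at any end. Every coordinate then has at most three neighbors, and no coupling exceeds $\max(K,J_1)$.

The new bonds $(p,q)$ multiply the product of the cell integrands by $e^{-\nu^2Q}$, where

$$-Q=\sum_{(p,q)}\Big[-(iw_p)(iw_q)+\tfrac12(iw_p)^2+\tfrac12(iw_q)^2\Big].$$

Expand this exponential through order $n/2$, integrate, and divide by $\prod_vM(J_v)$. On the contour $Q$ is real and nonnegative. Taylor's theorem and Gaussian moment bounds thus limit the remainder to $\nu^{n+2}n^{O(n)}$.

A monomial of order $r$ carries $\nu^{2r}$ and involves at most $2r$ cells. By Eq. (4.4), each remaining cell contributes $\nu t_v+O(\nu^2)$. The total order is therefore at least $\nu^n$. It equals $\nu^n$ only for products of cross terms on $r$ disjoint edges, and the $r!$ orderings of such a product cancel the Taylor factorial. There are $n^{O(n)}$ monomials, and the moments in each have product at most $n^{O(n)}$. Hence

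$$\frac{Z(z_*\mathbf 1)}{\nu^n\prod_vM(J_v)}=\sum_{\text{matchings }\mathcal M}(-1)^{|\mathcal M|}\prod_{v\text{ unmatched}}t_v+O(\nu\,2^{Cn^2}), \tag{4.5}$$

with $C$ independent of $C_1$.

Suppose the edge $uv$ belongs to a perfect matching. Let $P$ and $P'$ count the perfect matchings of $\mathcal G$ and of $\mathcal G-u-v$, so that $1\le P'\le P\le3^n$. Take $t_u=1$, $t_v=t$ and all other weights zero. By parity, the sum in Eq. (4.5) is $(-1)^{n/2}P'(\rho-t)$, where $\rho=P/P'$.

The denominator in Eq. (2.2) causes no difficulty. By Section III, the cell integral at $z_0=a^2$ is nonzero for all $J\in[0,J_1]$, and so is bounded away from zero. Thus $Z(z_0\mathbf 1)$ is the product of these cell integrals times $1+O(\nu^2C^n)$.

Only the cell at $v$ varies with $t$. A factor-two approximation to $|\phi|$ consequently has the form

$$\Phi\,r(t)\,\big(|t-\rho|+e(t)\big),\qquad R_0^{-1}\le r(t)\le R_0,\quad |e(t)|\le\nu2^{Cn^2}. \tag{4.6}$$

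Here $\Phi>0$ is independent of $t$, and $R_0\ge1$ is a constant.

We locate $\rho$ by an interval search of the kind used in Refs. [14,20]. Let $g=\lceil12R_0^2\rceil$, and choose $C_1$ so that $|e(t)|\le9^{-n}/g$. Suppose $\rho$ is known to lie in an interval of length $\ell\ge9^{-n}$. Divide it into $g$ equal parts, and let $t^*$ be the grid point with the smallest reported value. Comparison with the grid point nearest $\rho$ gives

$$|t^*-\rho|\le(2R_0^2+1)\,\ell/g\le\ell/4 .$$

The interval can therefore be halved. Starting from $[0,3^n]$, its length falls below $9^{-n}$ after $O(n)$ rounds. It then contains only one fraction with denominator at most $3^n$, and continued fractions recover $\rho$ exactly.

Finally, find one perfect matching of the given bipartite graph and delete its matched pairs successively. The product of the resulting ratios $\rho$ is the number of perfect matchings. This polynomial-time reduction proves Result B.

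*Proof of Result C.* The exponent in Eq. (4.1) deteriorates as $\eta\to-\infty$, the limit emphasized in Ref. [1]. For sparse, bounded couplings a different Kirkwood path avoids this. Constants may now depend on $\Delta$ and $J_{\max}$.

Because $\sum_j\xi_j=0$, the leading oscillation can be removed from Eq. (2.4) exactly. For a subset $U$ of $\mathcal V=\{1,\dots,d\}$ and $|\lambda|\le1$, define

$$b_j=e^{\sqrt z\,\xi_j}\frac{\mathrm{Ai}(z+\xi_j)}{\mathrm{Ai}(z)}-1,\qquad \Psi_\lambda(U)=E\prod_{j\in U}(1+\lambda b_j).$$

Then

$$Z(z\mathbf 1)=\mathrm{Ai}(z)^d\,\Psi_1(\mathcal V). \tag{4.7}$$

We first show that

$$\omega:=\max_j\|b_j\|_4=O(r^{-1/2})\qquad(r\to\infty), \tag{4.8}$$

both for $z=-r+iy$ with fixed $y\neq0$ and for $z=r$. On either line the Airy expansions[15] give

$$\mathrm{Ai}(z)=\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}}\big[1+O(r^{-3/2})\big].$$

On the first line this holds because the second stationary point has relative weight $O(e^{-2|y|\sqrt r})$. Taylor expansion of the exponent gives $|b_j|\le C(1+\xi_j^2)/\sqrt r$ when $|\xi_j|\le r^{1/4}$.

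For larger $\xi_j$ we use $|\mathrm{Ai}(z')|\le C|e^{-\frac23z'^{3/2}}|$, valid for $|\arg z'|\le\pi$. On the first line, $-\mathrm{Re}\,z'^{3/2}\le\frac32|y||z'|^{1/2}$ and $|\mathrm{Ai}(z)|\ge C^{-1}r^{-1/4}e^{|y|\sqrt r}$. On the real axis, $\mathrm{Re}\,z'^{3/2}$ is convex and lies above its tangent at $r$. In both cases $|1+b_j|\le Cr^{1/4}e^{C|\xi_j|}$. Since $\xi_j$ has variance at most $\Delta J_{\max}$, this tail is negligible, and Eq. (4.8) follows. We take $r$ large enough that

$$\omega\le\frac1{22(\Delta+1)^{3/2}} . \tag{4.9}$$

Represent $\xi$ with one independent Gaussian per bond, entering its two ends with opposite signs. Each such variable occurs in at most two of the $b_j$. The generalized Hölder inequality[21] then gives $E\prod_{j\in H}|b_j|^2\le\prod_{j\in H}\|b_j\|_4^2$. In other words, $b_H=\prod_{j\in H}b_j$ satisfies $\|b_H\|_2\le\omega^{|H|}$.

Disjoint sets with no bond between them involve independent variables. Expanding $\Psi_\lambda(U)$ and isolating the connected component of a site $v\in U$, we find

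$$\Psi_\lambda(U)=\Psi_\lambda(U\setminus v)+\sum_H\lambda^{|H|}E[b_H]\,\Psi_\lambda(U\setminus H^+). \tag{4.10}$$

The sum runs over connected $H\subset U$ containing $v$, and $H^+$ consists of $H$ and its neighbors.

We sample this polymer recursion directly; Ref. [11] gives a related unbiased scheme. Define a random variable $\Xi(U,v)$ as follows. Open each site of $U$ independently with probability $q=1/[4(\Delta+1)]$, exploring only the open cluster $H$ of $v$. If $H$ is empty, return zero. Otherwise list $H^+\cap U$ in increasing order as $v_1,v_2,\dots$, put $U_l=U\setminus\{v_1,\dots,v_{l-1}\}$, and return

$$\Xi(U,v)=\frac{\lambda^{|H|}b_H}{p(H)}\prod_l\big[1-\Xi(U_l,v_l)\big]. \tag{4.11}$$

Here $p(H)=q^{|H|}(1-q)^{|(H^+\setminus H)\cap U|}\ge(q/2)^{|H|}$ is the probability of the cluster. The value $b_H$ and all recursive calls are generated independently.

Since $E|H|\le q/(1-\Delta q)$, each call makes at most $1/3$ further calls on average. The recursion therefore terminates, at expected cost $O(1)$.

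Suppose the recursive calls satisfy $\|\Xi\|_2\le1/(\Delta+1)$. The product in Eq. (4.11) then has rms value at most $e^{|H|}$. Since $\sum_{H\ne\emptyset}p(H)=q$ and $2e\omega/q\le1$,

$$E|\Xi|^2\le\sum_{H\ne\emptyset}p(H)\Big(\frac{2e|\lambda|\omega}q\Big)^{2|H|}\le16e^2(\Delta+1)\,\omega^2|\lambda|^2\le\frac1{(\Delta+1)^2}. \tag{4.12}$$

Induction on a truncation depth, followed by Fatou's lemma, establishes Eq. (4.12) for the full recursion. The same bound holds with every term replaced by its absolute value. Hence $1-E\Xi(U,v)$ is a power series in $\lambda$ that converges absolutely for $|\lambda|\le1$.

Take expectations in Eq. (4.11) and compare with Eq. (4.10) divided by $\Psi_\lambda(U)$. These series and the ratios $\Psi_\lambda(U\setminus v)/\Psi_\lambda(U)$ satisfy the same equations near $\lambda=0$. Those equations determine the Taylor coefficients recursively. Thus

$$\Psi_\lambda(U)\,[1-E\Xi(U,v)]=\Psi_\lambda(U\setminus v),\qquad |\lambda|\le1 .$$

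Induction on $|U|$ shows that $\Psi_\lambda(U)\neq0$. Since $\lambda\partial_\lambda\Psi_\lambda(\mathcal V)=\sum_v[\Psi_\lambda(\mathcal V)-\Psi_\lambda(\mathcal V\setminus v)]$, we arrive at the Kirkwood identity

$$\log\Psi_1(\mathcal V)=\sum_v\int_0^1E\,\Xi(\mathcal V,v)\,\frac{d\lambda}\lambda . \tag{4.13}$$

Drawing an independent uniform $\lambda$ and an independent $\Xi$ for each $v$ gives an unbiased estimator. Its expected cost is $O(d)$, and its variance is at most $16e^2(\Delta+1)\omega^2d=O(d/r)$.

Now fix a positive $r_0$ satisfying Eq. (4.9), and take $c=0$ in the definition of $F$. Modulo $2\pi i$,

$$\log\phi(\eta\mathbf 1)=ad\eta+\log Z\big((z_0+\eta)\mathbf 1\big)-\log Z(r_0\mathbf 1)+F(r_0).$$

Equations (4.7) and (4.13) supply the two middle terms. Equation (3.7) supplies the last, which does not depend on $\eta$. Averaging $N$ independent copies proves Result C.

***V. Summary and Future Directions:*** We have given a thermodynamic integration method for the coupled Gauss/Airy model whose bias, variance and cost are controlled in every dimension. Its cost is polynomial unless $x_0=0$ and frequencies below $-1/(4\sigma^4)$ are allowed. In exactly that case the problem is #P-hard.

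Several questions remain. We have not shown that the exponent $1-\theta/\pi$ is optimal, and it is small near the exceptional half-line. For $\sigma=1$, $x_0=0.5$ and $\eta_-=-25$ it is about $0.006$, so Result A is there a statement about complexity and not a practical prescription. Result C restores the $N^{-1/2}$ rate at sufficiently large negative frequency, but only for sparse, bounded couplings. Result B is a worst-case statement that uses finely tuned bonds, and it does not settle the case of a uniform lattice.

Finally, the argument from Eq. (4.9) to Eq. (4.13) uses no special property of the Airy function. It applies to any one-coordinate weight whose Fourier transform satisfies Eq. (4.9) after a linear exponential is removed. Whether a sharp threshold also exists for such weights, or for the imaginary couplings of real-time path integrals, is open.
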